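\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\polar}[1]{#1^{\circ}}
\newcommand{\cone}[1]{\widehat{#1}}
\newcommand{\CLEQ}{\lesssim_d}
\newcommand{\CGEQ}{\gtrsim_d}
\newcommand{\Ncov}[1]{N^H_{#1}}
\newcommand{\Nbd}[1]{S^H_{#1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Duality for Hilbert Coverings over All Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

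\begin{document}
\maketitle

\begin{abstract}
We determine how much polarity can change a covering number in Hilbert geometry when the radius is unrestricted. For convex bodies $G \subset \interior(K)$ in $\RE^d$ with the origin interior to $G$, write $\Ncov{K}(G,\alpha)$ for the least number of Hilbert balls of $K$ of radius $\alpha$ that cover $G$. Arya and Mount proved that $\Ncov{K}(G,\alpha)$ and $\Ncov{\polar G}(\polar K,\alpha)$ agree within a factor $c^d$ when $\alpha \leq 1$, and asked what happens for larger radii. We show that for all $\alpha>0$ and $t \geq 0$,
\[
    \Ncov{K}(G,\alpha+t)
        ~\leq~ c^d \,\bigl(1+d\,e^{-2t}\bigr)^{d/2}\, \Ncov{\polar G}(\polar K,\alpha),
\]
and that, apart from the absolute constant $c$, this is best possible for every $d$ and every $t$. The same statements hold for coverings of the boundaries. Thus the optimal factor at equal radii is $d^{d/2}$ up to exponential terms, and the K\"onig--Milman duality fails for large Hilbert balls. It is restored by adding $\frac12 \ln d$ to the radius, an amount that is optimal up to an additive constant. At equal radii, a factor of the form $c^d$ suffices on a set of radii exactly when that set is bounded.

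The upper bound rests on a correspondence between $G$ and $\polar K$ given by centroids. The lower bound uses polytopes built from orbits of a nilpotent group of affine maps.
\end{abstract}

\section{Introduction} \label{s:intro}

Polarity preserves translative covering numbers up to a factor that is exponential in the dimension. This is the theorem of K\"onig and Milman~\cite{KoM87}: for centrally symmetric bodies $C$ and $D$ in $\RE^d$, the number of translates of $D$ needed to cover $C$ is at most $c^d$ times the number of translates of $\polar C$ needed to cover $\polar D$. No restriction is placed on the relative sizes of the two bodies. Pietsch~\cite{Pie72} conjectured a dimension-free version, which Artstein, Milman, and Szarek~\cite{AMS04} proved when one body is an ellipsoid. A recent preprint~\cite{OAI26} disproves the conjecture in general.

Arya and Mount~\cite{ArM26a} carried the K\"onig--Milman theorem over to Hilbert geometry. Call a pair $(G,K)$ of convex bodies in $\RE^d$ \emph{nested} if $G \subset \interior(K)$ and the origin $O$ lies in $\interior(G)$. The pair $(\polar K,\polar G)$ is then nested too. Let $\Ncov{K}(G,\alpha)$ and $\Nbd{K}(G,\alpha)$ be the least numbers of radius-$\alpha$ balls of the Hilbert metric of $K$ that cover $G$ and $\bd G$, respectively. Using Faifman's duality for Holmes--Thompson measures~\cite{Fai24}, Arya and Mount showed that for $\alpha \leq 1$ each of these numbers is within a factor $c^d$ of its counterpart for $(\polar K,\polar G)$. They asked whether a comparable duality holds for all $\alpha$, or whether there is an obstruction at large scales. Their later paper~\cite{ArM26b} gives a dimension-free bound at all radii for \emph{convexified} packing numbers, but does not bound ordinary covering numbers.

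We answer this question. Our first theorem is a duality at every radius. It includes a parameter $t$, which trades an increase in the radius against the number of balls.

\begin{theorem}[Duality at all radii] \label{thm:upper}
There is an absolute constant $c \geq 1$ with the following property. Let $(G,K)$ be a nested pair in $\RE^d$, let $\alpha>0$ and $t \geq 0$, and put $\kappa := \min\bigl\{ e^{\alpha}, \sqrt{1+d\,e^{-2t}} \bigr\}$. Then
\begin{align*}
    (i)\quad  \Ncov{K}(G,\alpha+t) &~\leq~ (c\kappa)^d \, \Ncov{\polar G}(\polar K,\alpha), \\
    (ii)\quad \Nbd{K}(G,\alpha+t)  &~\leq~ (c\kappa)^d \, \Nbd{\polar G}(\polar K,\alpha).
\end{align*}
If $t \geq \ln(d+2)$, both inequalities hold with $1$ in place of $(c\kappa)^d$.
\end{theorem}

Applying the theorem to $(\polar K,\polar G)$ gives the reverse inequalities. For $t=0$ and large $\alpha$ the factor is $c^d d^{d/2}$, which is much larger than in the translative case. Our main result is that this loss does occur.

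\begin{theorem}[Optimality] \label{thm:lower}
There is an absolute constant $c \geq 1$ such that for every $d \geq 2$, $\alpha>0$, and $t \geq 0$, some nested pair of polytopes $(G,K)$ in $\RE^d$ satisfies
\[
    \Nbd{K}(G,\alpha+t)
        ~\geq~ c^{-d} \Bigl( 1+\min\{d,\alpha^{1/8}\}\, e^{-2t} \Bigr)^{d/2} \, \Ncov{\polar G}(\polar K,\alpha).
\]
\end{theorem}

Since $S^H \leq N^H$, this one inequality is a lower bound for both kinds of covering. Together the theorems give the following.

\begin{corollary} \label{cor:sharp}
The following statements hold for $N^H$, and also with $S^H$ in place of $N^H$.
\begin{enumerate}
\item[$(i)$] For all $d \geq 2$ and $t \geq 0$, the supremum of $\Ncov{K}(G,\alpha+t)/\Ncov{\polar G}(\polar K,\alpha)$ over all nested pairs in $\RE^d$ and all $\alpha>0$ equals $(1+d\,e^{-2t})^{d/2}$ within a factor $c^d$, where $c$ is absolute. The same is true if the supremum is taken at any one radius $\alpha \geq d^{\,8}$.
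\item[$(ii)$] Let $I \subseteq (0,\infty)$. There is a constant $c_I$ such that $\Ncov{K}(G,\alpha) \leq c_I^{\,d}\, \Ncov{\polar G}(\polar K,\alpha)$ for all $d$, all nested pairs, and all $\alpha \in I$ if and only if $I$ is bounded.
\end{enumerate}
\end{corollary}

By part~(i), a factor of the form $c^d$ holds over all radii precisely when $t \geq \frac12\ln d - O(1)$. For a prescribed radius between a large constant and $d^{\,8}$, our upper and lower bounds do not match; see Section~\ref{s:conclusion}.

\subsection{Overview of Techniques} \label{s:overview}

Volume does not determine a covering number at a large radius, so we compare the two geometries directly. We pass to the cones over $G$ and $\polar K$. A vector $u$ of the first cone defines a cross-section of the second, and we match $u$ with the centroid of that section. This is, up to scaling, Vinberg's duality map~\cite{Vin63}, used here for a pair of cones. It can be viewed as an approximate form of the isometry between the row and column spaces of a tropical matrix, due to Hollings and Kambites~\cite{HoK12}. The matching converts a ball of radius $\alpha$ into a set that behaves like a ball of radius $\alpha+\frac12\ln(d+1)$. We cover that set with smaller balls by means of Macbeath regions. For boundary coverings, we slide the centroid to the boundary in a direction that does not weaken the estimate.

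For the lower bound we construct a positive matrix of rank at most $d$. Its columns generate $G$ and its rows generate $\polar K$. The local model lives in a space with coordinates $(w,f_1,\dots,f_m)$ and consists of $m$ paraboloids through the origin. On the $i$th paraboloid, $f_i=\|w\|^2$ and the other $f_l$ vanish. Distances from the origin on the column side are governed by the largest of the $f_i$, which grows like $\|w\|^2$ on every paraboloid. A point on the row side is a single convex combination of the $f_i$. It gives weight at most $1/m$ to some $f_i$, and so it stays small on a patch of the $i$th paraboloid that is $\sqrt m$ times wider. This gains a factor $\sqrt m$ for each coordinate of $w$.

Three further steps are needed. First, the coordinates $f_i$ gain nothing, and we want $m$ to be proportional to $d$. We therefore reuse them as the $w$-coordinates of a smaller model, and iterate. Second, the local picture must appear at every point of a finite set. The symmetries of the paraboloids generate a nilpotent group, and we use a nearly invariant finite subset of it. Third, the matrix must be positive away from the paraboloids. We achieve this with a penalty term of rank at most $35$, after a relabeling in the style of number-on-the-forehead protocols~\cite{CFL83}.

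\subsection{Organization}

Section~\ref{s:prelim} fixes notation and lists the results that we cite. Section~\ref{s:clusters} gives the covering estimate used in both theorems, and Section~\ref{s:upper} proves Theorem~\ref{thm:upper}. Section~\ref{s:leaves} contains the main construction. Section~\ref{s:lower} turns it into polytopes and proves Theorem~\ref{thm:lower} and Corollary~\ref{cor:sharp}. The appendix proves a bound on Macbeath nets.

\section{Preliminaries} \label{s:prelim}

We assume $d \geq 2$ throughout. The polar of a convex body $K$ with $O \in \interior(K)$ is $\polar K := \{y : \inner{x}{y} \leq 1 \text{ for all } x \in K\}$. We write $\lambda_k$ for Lebesgue measure on $\RE^k$, and $\omega_k$ for the measure of the Euclidean unit ball. The letters $c$ and $C$ denote absolute constants, whose values may vary. As in~\cite{ArM26a}, $X \CLEQ Y$ and $Y \CGEQ X$ both mean $X \leq c^d\, Y$.

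\subsection{Cones and the Hilbert Metric} \label{s:cones}

For a convex body $K \subset \RE^d$ with $O \in \interior(K)$, let $\cone K := \{s(1,x) : s \geq 0,\ x \in K\} \subset \RE^{d+1}$. A vector $s(1,x)$ with $s>0$ is a \emph{lift} of $x$. We use the symmetric bilinear form
\[
    [(s,x),(s',y)] ~:=~ s s' - \inner{x}{y},
\]
under which $\cone K$ and $\cone{\polar K}$ are dual cones. For $u,u' \in \interior(\cone K)$, define
\begin{equation} \label{eq:rho}
    \rho_K(u',u) ~:=~ \max_{v \in \cone{\polar K} \setminus \{0\}} \frac{[u',v]}{[u,v]}.
\end{equation}
Clearly $\rho_K(u'',u) \leq \rho_K(u'',u')\,\rho_K(u',u)$. If $u$ and $u'$ are any lifts of $x,x' \in \interior(K)$, the \emph{Hilbert distance} is
\begin{equation} \label{eq:hilbert}
    \dist^H_K(x,x') ~=~ \tfrac12 \ln \bigl( \rho_K(u',u)\, \rho_K(u,u') \bigr).
\end{equation}
This is Birkhoff's form of the metric (see~\cite{LeN14}). It equals half the logarithm of the cross ratio, which is the normalization of~\cite{ArM26a}. If $(G,K)$ is nested, then $[u,v]>0$ for all nonzero $u \in \cone G$ and $v \in \cone{\polar K}$.

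\subsection{Covering Numbers} \label{s:covering}

Hilbert balls are closed, and the balls in a covering may be centered anywhere in the interior of the ambient body. For small radii we rely on the following result.

\begin{lemma}[Arya and Mount {\cite[Theorem~1]{ArM26a}}] \label{lem:small}
For every nested pair $(G,K)$ in $\RE^d$ and every $\alpha \in (0,1]$, we have $\Ncov{K}(G,\alpha) \CLEQ \Ncov{\polar G}(\polar K,\alpha)$ and $\Nbd{K}(G,\alpha) \CLEQ \Nbd{\polar G}(\polar K,\alpha)$.
\end{lemma}

\subsection{Centroids and Volume Estimates} \label{s:tools}

A $k$-dimensional compact convex set $P$ with centroid $g$ satisfies $g-P \subseteq k(P-g)$ (see~\cite{Sch14}). Consequently, for every affine function $f$ that is nonnegative on $P$,
\begin{equation} \label{eq:centroid}
    \max_P f ~\leq~ (k+1)\, f(g).
\end{equation}
The next lemma collects three classical facts, which are used only in the appendix.

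\begin{lemma} \label{lem:classical}
Let $P$ be a convex body in $\RE^k$.
\begin{enumerate}
\item[$(i)$] \textup{(Bourgain and Milman~\cite{BoM87})} If $P=-P$, then $\lambda_k(P)\,\lambda_k(\polar P) \geq c^{-k}\omega_k^2$.
\item[$(ii)$] \textup{(Rogers and Shephard~\cite{RoS57})} $\lambda_k(P-P) \leq 4^k \lambda_k(P)$.
\item[$(iii)$] \textup{(Milman~\cite{Mil86}, Milman and Pajor~\cite{MiP00})} If the centroid of $P$ is $O$, then $P$ has an invertible linear image $P'$ such that $P'$ and $\polar{(P')}$ can each be covered by $c^k$ Euclidean unit balls.
\end{enumerate}
\end{lemma}

Part~(iii) is Milman's ellipsoid theorem applied to $P \cap -P$. The polar of this body contains $\polar P$. Its volume is at least $2^{-k}\lambda_k(P)$ by~\cite{MiP00}, so $c^k$ translates of it cover $P$.

\section{Clusters and Their Coverings} \label{s:clusters}

A nonempty set $U \subset \interior(\cone K)$ is a \emph{$\Lambda$-cluster for $K$} if $\rho_K(u',u) \leq \Lambda$ for all $u,u' \in U$. To \emph{cover} a cluster means to cover the points of $K$ that have a lift in it. Balls give rise to clusters as follows.

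\begin{lemma} \label{lem:ball}
The points of a Hilbert ball of radius $\alpha$ have lifts that form an $e^{2\alpha}$-cluster.
\end{lemma}

\begin{proof}
Fix a lift $w$ of the center, and scale the lift $u$ of each point so that $\rho_K(w,u)=1$. By Eq.~\eqref{eq:hilbert}, $\rho_K(u,w) \leq e^{2\alpha}$. Hence $\rho_K(u',u) \leq \rho_K(u',w)\,\rho_K(w,u) \leq e^{2\alpha}$.
\end{proof}

To return from clusters to balls we use a net of Macbeath regions. The next lemma is a slightly weaker form of the economical covering theorem of Arya, da Fonseca, and Mount~\cite{AFM24}. Appendix~\ref{app:net} gives a short proof of the form we need.

\begin{lemma}[Macbeath nets] \label{lem:net}
Let $P \subset \RE^k$ be a convex body with centroid $O$, and let $0<\eps \leq 1$. There is a set $Z \subset P$ with $|Z| \leq (c/\eps)^{k/2}$ such that for each $a \in P$, some $z \in Z$ satisfies
\[
    \tfrac35 f(z) ~\leq~ f(a) ~\leq~ \tfrac53 f(z)
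\]
for all affine functions $f$ that are nonnegative on $(1+\eps)P$.
\end{lemma}

\begin{lemma}[Covering a cluster] \label{lem:cluster}
Let $U$ be a $\Lambda$-cluster for a convex body $K \subset \RE^d$.
\begin{enumerate}
\item[$(i)$] One Hilbert ball of radius $\frac12\ln((d+2)\Lambda)$ covers $U$.
\item[$(ii)$] For every $r \geq 1$, at most $c^d(1+\Lambda e^{-2r})^{(d+1)/2}$ Hilbert balls of radius $r$ suffice to cover $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the closed convex hull of $U$. Fix $u \in U$. Every $a \in P$ satisfies $[u,v]/\Lambda \leq [a,v] \leq \Lambda[u,v]$ for all $v \in \cone{\polar K}$, so $P$ is a compact subset of $\interior(\cone K)$. The inequalities $[a',v] \leq \Lambda [a,v]$ are linear in each of $a$ and $a'$, so $P$ is again a $\Lambda$-cluster. Its dimension is at most $d+1$, and we may assume that it is not a point. Let $g$ be its centroid.

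For $a \in P$ we have $\rho_K(g,a) \leq \Lambda$, and $\rho_K(a,g) \leq d+2$ by Eq.~\eqref{eq:centroid}. This proves~(i).

For~(ii), put $\eps := \min\{1, e^{2r}/(6\Lambda)\}$. Apply Lemma~\ref{lem:net} in the affine hull of $P$, with $g$ as the origin. Given $a \in P$, let $z$ be the net point it provides. For $v \in \cone{\polar K}$, the affine function $p \mapsto [p+\eps g,v]$ is nonnegative on $g+(1+\eps)(P-g)$. With $z' := z+\eps g$, we obtain
\[
    [a,v] ~\leq~ [a+\eps g,v] ~\leq~ \tfrac53 [z',v]
    \qquad\text{and}\qquad
    [z',v] ~\leq~ \tfrac53 [a+\eps g,v] ~\leq~ \tfrac53 (1+\eps\Lambda)[a,v].
\]
Thus $\rho_K(a,z')\,\rho_K(z',a) \leq 3(1+\eps\Lambda) \leq 3+\frac12 e^{2r} \leq e^{2r}$. The radius-$r$ balls centered at the points represented by the vectors $z'$ therefore cover $U$. There are at most $(c/\eps)^{(d+1)/2}$ of them.
\end{proof}

\section{Duality at All Radii} \label{s:upper}

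Let $(G,K)$ be nested, and let $u \in \cone G$ be nonzero. We call $v \in \cone{\polar K}$ a \emph{partner} of $u$ if
\begin{equation} \label{eq:partner}
    [u,v] = 1
    \qquad\text{and}\qquad
    \rho_K(u',u) ~\leq~ (d+1)\,[u',v] \quad\text{for all nonzero } u' \in \cone G.
\end{equation}
In that case $sv$ is a partner of $u/s$ for every $s>0$.

\begin{lemma}[Partners] \label{lem:partner}
Every nonzero $u \in \cone G$ has a partner. If $u \in \bd \cone G$, it has a partner in $\bd \cone{\polar K}$. If $v$ and $v'$ are partners of $u$ and $u'$, respectively, then
\[
    \rho_K(u',u) ~\leq~ (d+1)\, \rho_{\polar G}(v,v').
\]
\end{lemma}

\begin{proof}
Since $u \in \interior(\cone K)$, the section $P := \{v \in \cone{\polar K} : [u,v]=1\}$ is compact and $d$-dimensional. For nonzero $u' \in \cone G$, the function $[u',\cdot\,]$ is positive on $P$ and has maximum $\rho_K(u',u)$ there. By Eq.~\eqref{eq:centroid}, the centroid $v_0$ of $P$ is a partner of $u$.

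If $u \in \bd \cone G$, there is a nonzero $\xi$ such that $[u,\xi]=0$ and $[\,\cdot,\xi] \geq 0$ on $\cone G$. The ray $\{v_0+s\xi : s \geq 0\}$ stays in the hyperplane of $P$, and it leaves $P$ at a point $v \in \bd \cone{\polar K}$. As $[u',v] \geq [u',v_0]$ for all $u' \in \cone G$, this point is also a partner.

Finally, Eq.~\eqref{eq:rho} for the body $\polar G$ gives $[u',v] \leq \rho_{\polar G}(v,v')\,[u',v'] = \rho_{\polar G}(v,v')$. Substituting this into Eq.~\eqref{eq:partner} proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We prove~(i). The proof of~(ii) is identical, with $\bd G$ and $\bd \polar K$ in place of $G$ and $\polar K$, and with partners chosen on the boundary.

Cover $\polar K$ by $m := \Ncov{\polar G}(\polar K,\alpha)$ balls of radius $\alpha$. By Lemma~\ref{lem:ball}, these give $e^{2\alpha}$-clusters $V_1,\dots,V_m$ for $\polar G$ that together contain a lift of every point of $\polar K$. For each $x \in G$, choose a lift $u$ and a partner $v$. Rescale the pair so that $v$ lies in some $V_i$, and place $u$ in a set $U_i$. By Lemma~\ref{lem:partner}, each nonempty $U_i$ is a $(d+1)e^{2\alpha}$-cluster for $K$.

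Lemma~\ref{lem:cluster}(i) covers each $U_i$ by one ball of radius $\alpha+\ln(d+2)$. This proves the final assertion of the theorem.

If $\alpha \leq 1$, the main inequality follows from Lemma~\ref{lem:small}, so let $\alpha>1$. Lemma~\ref{lem:cluster}(ii), with $r=\alpha+t$, gives
\[
    \Ncov{K}(G,\alpha+t)
        ~\CLEQ~ \bigl(1+(d+1)e^{-2t}\bigr)^{(d+1)/2}\, m
        ~\CLEQ~ \bigl(1+d\,e^{-2t}\bigr)^{d/2}\, m.
\]
It remains to treat the case $\kappa=e^{\alpha}$, in which $e^{\alpha} \leq \sqrt{d+1}$. Use Lemma~\ref{lem:small} at radius $1$, and then apply Lemma~\ref{lem:cluster}(ii) with $r=1$ to each $V_i$. This yields
\[
    \Ncov{K}(G,\alpha+t)
        ~\leq~ \Ncov{K}(G,1)
        ~\CLEQ~ \Ncov{\polar G}(\polar K,1)
        ~\CLEQ~ e^{\alpha(d+1)}\, m
        ~\CLEQ~ e^{\alpha d}\, m. \qedhere
\]
\end{proof}

\section{Leaf Systems} \label{s:leaves}

This section constructs the matrix behind Theorem~\ref{thm:lower}. Its columns are indexed by a set $Y$, and each $y \in Y$ comes with several rows $W_{y,j}$ that vanish at $y$. The important contrast is between properties~(iv) and~(v) below. Each convex combination of these rows is small on a whole leaf through $y$, and a typical leaf has about $n^{n/2}$ points. Yet the maximum of the rows is small at only exponentially many points.

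\begin{lemma}[Leaf systems] \label{lem:system}
There are absolute constants $n_0$ and $C$ such that the following holds for all integers $n \geq n_0$, with $M := \exp(n^7)$. There exist nonempty finite sets $Y$ and $J$, functions $W_{y,j} : Y \to [0,M]$ for $(y,j) \in Y \times J$, and a family $\mathcal F$ of subsets of $Y$, called \emph{leaves}, with these properties.
\begin{enumerate}
\item[$(i)$] The functions $W_{y,j}$ and the constants span a space of dimension at most $n$.
\item[$(ii)$] $W_{y,j}(y)=0$, and $W_{y,j}(y') \geq 1/M$ whenever $y' \neq y$.
\item[$(iii)$] $|\mathcal F| \leq C^n n^{-n/2}\, |Y|$.
\item[$(iv)$] For each $y$ and each convex combination $W$ of the functions $W_{y,j}$, $j \in J$, there is a leaf $F \ni y$ such that $W \leq 9$ on $F$.
\item[$(v)$] For each $y$ and each $\theta \in [1/n,1]$,
\[
    \sum_{y' \in Y} \exp\Bigl( -\theta n \max_{j \in J} W_{y,j}(y') \Bigr) ~\leq~ C^n \theta^{-n/2}.
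\]
\end{enumerate}
\end{lemma}

In the rest of the section, $n$ is assumed to be sufficiently large.

\subsection{Chains of Paraboloids} \label{s:paraboloids}

Let $m_s := \lfloor (n-35)/2^{s+1} \rfloor$, and let $L$ be the largest index with $m_L \geq 2$. Take disjoint index sets $V_0,\dots,V_L$, called \emph{levels}, with $|V_s|=m_s$. Let $V$ be their union, and let $J := V \setminus V_0$. Since $L \leq \log_2 n$ and $(n-35)/2^L<8$, we have
\begin{equation} \label{eq:levels}
    |V| \leq n-35, \qquad
    \sum_{s<L} (m_s-1) \geq n-O(\ln n), \qquad
    m_{s+1} \geq \frac{n}{2^{s+4}} \quad (0 \leq s<L).
\end{equation}

There are $T := m_1$ \emph{types}, numbered $1,\dots,T$. For $1 \leq s \leq L$, assign to each type $i$ a \emph{pivot} $\pi_s(i) \in V_s$, in such a way that each element of $V_s$ is used at most $\lceil T/m_s \rceil \leq 2T/m_s$ times. The \emph{free indices} of type $i$ form the set
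\[
    I_i ~:=~ (V_0 \cup \dots \cup V_{L-1}) \setminus \{\pi_1(i),\dots,\pi_{L-1}(i)\}.
\]
When the type is understood, a superscript $(s)$ denotes restriction of a vector to $I_i \cap V_s$.

For $\delta \in \ZZ^{I_i}$, define an affine map $h_i(\delta)$ of $\RE^V$, taking $w$ to $w'$, by
\begin{align*}
    w'_j &~:=~ w_j+\delta_j && (j \in I_i), \\
    w'_{\pi_{s+1}(i)} &~:=~ w_{\pi_{s+1}(i)} + n^2 \bigl( \|w^{(s)}+\delta^{(s)}\|^2-\|w^{(s)}\|^2 \bigr) && (0 \leq s<L),
\end{align*}
with all other coordinates unchanged. The map is affine because the terms quadratic in $w$ cancel. The assignment $\delta \mapsto h_i(\delta)$ is an injective group homomorphism. Let $H_i$ be its image, and let $\Gamma$ be the group generated by $H_1,\dots,H_T$. In homogeneous coordinates, with the constant coordinate first and the levels in increasing order, the elements of $\Gamma$ are lower unitriangular integer matrices of order at most $n$.

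For $0 \leq s<L$ and $j \in V_{s+1}$, define the linear function
\[
    \phi_j(w) ~:=~ \frac{w_j}{n^2 m_s} + \frac{4}{n^4} \sum_{l \in J} w_l.
\]

\begin{lemma} \label{lem:heights}
For every type $i$, every $\delta \in \ZZ^{I_i}$, and every $j \in V_{s+1}$,
\[
    \phi_j\bigl( h_i(\delta)(O) \bigr)
        ~=~ \mathbf 1_{\{j=\pi_{s+1}(i)\}} \, \frac{\|\delta^{(s)}\|^2}{m_s} + \zeta,
    \qquad\text{where}\quad
    \frac{\|\delta\|^2}{n^2} \leq \zeta \leq \frac{7\|\delta\|^2}{n^2}.
\]
\end{lemma}

\begin{proof}
The point $w := h_i(\delta)(O)$ has coordinate $\delta_l$ at each free index $l$, coordinate $n^2\|\delta^{(s)}\|^2$ at $\pi_{s+1}(i)$, and zeros elsewhere. Since $\delta$ is integral, $\sum_l |\delta_l| \leq \|\delta\|^2$. Hence $n^{-2}\sum_{l \in J} w_l$ lies between $\frac12\|\delta\|^2$ and $\frac32\|\delta\|^2$, and the second term of $\phi_j(w)$ lies between $2\|\delta\|^2/n^2$ and $6\|\delta\|^2/n^2$. The first term equals $\|\delta^{(s)}\|^2/m_s$ if $j$ is the pivot. Otherwise its absolute value is at most $\|\delta\|^2/n^2$.
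\end{proof}

\subsection{A Nearly Invariant Finite Set} \label{s:folner}

Partition $\ZZ^{I_i}$ into congruent boxes that have $\lceil \sqrt{m_{s+1}}\, \rceil$ lattice points along each coordinate of level $s$. Fix a representative $g$ of each left coset of $H_i$ in $\Gamma$. The images of the boxes under the maps $\delta \mapsto g\,h_i(\delta)$ partition $\Gamma$, and we call them \emph{tiles of type $i$}. All tiles, of all types, have the same cardinality $\Delta$. By Eq.~\eqref{eq:levels} and the bound $\sum_s (s+4) m_s = O(n)$,
\begin{equation} \label{eq:delta}
    \ln \Delta
        ~\geq~ \frac12 \sum_{s<L} (m_s-1) \bigl( \ln n-(s+4)\ln 2 \bigr)
        ~\geq~ \frac n2 \ln n - O(n).
\end{equation}

Let $D_i$ be the set of $\delta \in \ZZ^{I_i}$ such that $|\delta_j| \leq \sqrt{m_{s+1}}$ for all $s$ and all $j \in I_i \cap V_s$. If $g$ and $g'$ belong to the same tile of type $i$, then
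\begin{equation} \label{eq:tile}
    g^{-1}g' = h_i(\delta) \text{ for some } \delta \in D_i,
    \quad\text{and so}\quad
    \frac{\|\delta^{(s)}\|^2}{m_s} \leq m_{s+1}
    \quad\text{and}\quad
    \|\delta\|^2 \leq n^2.
\end{equation}
The next lemma is the standard way to find a F{\o}lner set in a group of polynomial growth, with explicit bounds.

\begin{lemma} \label{lem:folner}
There is a nonempty set $\Omega \subset \Gamma$ with $|\Omega| \leq 2^{n^4}$ that meets at most $2|\Omega|/\Delta$ tiles of each type, and such that $|\phi_j(g^{-1}g'(O))| \leq e^{n^2}$ for all $g,g' \in \Omega$ and $j \in J$.
\end{lemma}

\begin{proof}
The set $E := \bigcup_i h_i(D_i)$ contains the identity and is closed under inversion. Each of its elements is the identity matrix plus a strictly lower triangular matrix whose entries have absolute value at most $n^4$, and whose absolute row sums are therefore at most $n^5$. A product of $n$ such strictly triangular matrices is zero. Expanding a product of $R \leq 2n^4$ elements of $E$, we find that its entries are bounded in absolute value by
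\[
    \sum_{l<n} \binom{R}{l} n^{5l} ~\leq~ (4n^9)^n.
\]
It follows that the product set $E^{n^4}$ has at most $\exp(O(n^3\ln n)) < 2^{n^4}$ elements. Hence $|E^{R+1}| \leq 2|E^R|$ for some $R<n^4$. Put $\Omega := E^R$.

By Eq.~\eqref{eq:tile}, every tile that meets $\Omega$ lies in $\Omega E=E^{R+1}$. Tiles of one type are disjoint, so at most $2|\Omega|/\Delta$ of them meet $\Omega$. For $g,g' \in \Omega$ we have $g^{-1}g' \in E^{2R}$. The coefficients of $\phi_j$ sum to at most $1$, so $|\phi_j(g^{-1}g'(O))| \leq (4n^9)^n \leq e^{n^2}$.
\end{proof}

\subsection{Detecting Common Leaves} \label{s:penalty}

The quantity $\phi_j(g^{-1}g'(O))$ can be negative when $g$ and $g'$ do not share a tile. We want to add a low-rank penalty on exactly those pairs. This becomes possible once $\Omega$ is replaced by a larger set with the same local structure.

\begin{lemma} \label{lem:penalty}
There exist a nonempty finite set $Y$ with $\ln|Y| \leq n^6$, a map $y \mapsto g_y$ from $Y$ to $\Omega$, and, for each type $i$, a partition of $Y$ into at most $2|Y|/\Delta$ \emph{leaves of type $i$}, such that:
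\begin{enumerate}
\item[$(i)$] The map $y \mapsto g_y$ sends each leaf of type $i$ injectively into a tile of type $i$.
\item[$(ii)$] There is an integer-valued function $\Psi$ on $Y \times Y$, with $0 \leq \Psi \leq \exp(O(n^6))$, that vanishes exactly on the pairs lying in a common leaf. The functions $\Psi(y,\cdot)$ and the constants span a space of dimension at most $35$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu := |\Omega|$. For each type $l$, label the tiles of that type that meet $\Omega$ with distinct elements of $\ZZ/\nu\ZZ$. Let $f_l(g)$ be the label of the tile containing $g \in \Omega$. Consider $T \times T$ arrays $z=(z_{il})_{i \neq l}$ over $\ZZ/\nu\ZZ$, with the diagonal omitted, and define
\[
    Y ~:=~ \Bigl\{ (g,z) ~:~ g \in \Omega \text{ and } \sum_{i \neq l} z_{il} = f_l(g) \text{ for every } l \Bigr\},
    \qquad g_{(g,z)} := g.
\]
Then $|Y|=|\Omega|\,\nu^{T(T-2)}$, which gives $\ln|Y| \leq n^6$. Two elements of $Y$ lie in the same leaf of type $i$ if their arrays agree outside row $i$.

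Fix all rows except row $i$. This determines the sum of column $i$, and hence the label $f_i(g)$. For each $g \in \Omega$ with this label, the remaining column sums determine row $i$ uniquely. So each leaf maps bijectively onto the intersection of $\Omega$ with a tile, which proves~(i). Each label arises from $\nu^{(T-1)^2-1}=\nu^{T(T-2)}$ choices of the fixed rows. By Lemma~\ref{lem:folner}, there are at most $2|Y|/\Delta$ leaves of type $i$.

For~(ii), let $B := \nu^{T-1}$ and $Q := 2T^4B$. Encode row $i$ of the array of $y$ injectively as an integer $a_i(y) \in \{0,\dots,B-1\}$, and put $\tau_r(y) := \sum_i i^r Q^i a_i(y)$ for $r=0,1,2$. Given $y$ and $y'$, write $\sigma_r := \tau_r(y')-\tau_r(y)$, and define
\[
    \Psi(y,y') ~:=~ (\sigma_0\sigma_2-\sigma_1^2)^2.
\]
For fixed $y$, this is a polynomial of degree at most four in $\tau_0(y')$, $\tau_1(y')$, and $\tau_2(y')$. Such polynomials form a space of dimension $\binom73=35$. Since $\ln Q=O(n^5)$, we have $\Psi \leq \exp(O(n^6))$.

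With $\beta_i := Q^i(a_i(y')-a_i(y))$, we have $\sigma_r=\sum_i i^r\beta_i$, and therefore
\[
    \sigma_0\sigma_2-\sigma_1^2 ~=~ \sum_{i<i'} (i'-i)^2 \beta_i\beta_{i'}.
\]
If $y$ and $y'$ share a leaf, at most one $\beta_i$ is nonzero, and the sum vanishes. Otherwise, let $p<q$ be the two largest indices at which $\beta$ is nonzero. Whenever $i<i'$ and $\beta_{i'} \neq 0$, we have $|\beta_i| \leq (B/Q)|\beta_{i'}|$. Any nonzero term other than that of $(p,q)$ has $i<p$ and $i' \leq q$, so its absolute value is at most $T^2(B/Q)|\beta_p\beta_q|$. These terms total at most $\frac12|\beta_p\beta_q|$, and so the sum is nonzero.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:system}}

Take $Y$ and $\Psi$ from Lemma~\ref{lem:penalty}, and let $\mathcal F$ consist of the leaves of all types. Define
\[
    W_{y,j}(y') ~:=~ \phi_j\bigl( g_y^{-1}g_{y'}(O) \bigr) + 2e^{n^2}\,\Psi(y,y').
\]
The first term is an affine function of the point $g_{y'}(O) \in \RE^V$. Since $|V|+35 \leq n$, property~(i) holds. Property~(iii) follows from $|\mathcal F| \leq 2T|Y|/\Delta$ and Eq.~\eqref{eq:delta}. Also, $W_{y,j} \leq \exp(O(n^6)) \leq M$.

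If $y$ and $y'$ share no leaf, then $\Psi(y,y') \geq 1$, and Lemma~\ref{lem:folner} gives
\begin{equation} \label{eq:far}
    W_{y,j}(y') ~\geq~ e^{n^2}.
\end{equation}
If they share a leaf of type $i$, then $\Psi(y,y')=0$ and $g_y^{-1}g_{y'}=h_i(\delta)$ with $\delta \in D_i$. In this case $W_{y,j}(y')$ is given by Lemma~\ref{lem:heights}. Within that leaf, distinct points $y'$ give distinct vectors $\delta$, and $y'=y$ gives $\delta=0$. Thus $W_{y,j}(y)=0$, and $W_{y,j}(y') \geq n^{-2}$ for all $y' \neq y$. This proves~(ii).

For~(iv), let $W=\sum_j p_j W_{y,j}$ be a convex combination. By Lemma~\ref{lem:heights} and Eq.~\eqref{eq:tile}, on the leaf of type $i$ through $y$ we have
\[
    W ~\leq~ 7+\sum_{s=1}^{L} m_s\, p_{\pi_s(i)}.
\]
Each element of $V_s$ is the pivot of at most $2T/m_s$ types. The average of the right side over the $T$ types is therefore at most $7+2\sum_j p_j=9$, and some type gives the required leaf.

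For~(v), first let $y'$ range over the leaf of type $i$ through $y$. Taking $j$ to be a pivot in Lemma~\ref{lem:heights} and using $\sum_s m_s \leq n$, we get
\[
    \max_j W_{y,j}(y') ~\geq~ \max_{s<L} \frac{\|\delta^{(s)}\|^2}{m_s} ~\geq~ \frac{\|\delta\|^2}{n}.
\]
This leaf thus contributes at most
\[
    \Bigl( \sum_{x \in \ZZ} e^{-\theta x^2} \Bigr)^n
        ~\leq~ \bigl( 1+\sqrt{\pi/\theta} \bigr)^n
        ~\leq~ 3^n\theta^{-n/2}.
\]
There are $T \leq n$ leaves through $y$. By Eq.~\eqref{eq:far} and $\theta n \geq 1$, all other points together contribute at most $|Y|\exp(-e^{n^2}) \leq 1$. This completes the proof. \qed

\section{Optimality of the Duality Bound} \label{s:lower}

We now build a nested pair from $k$ copies of a leaf system. One copy is enough when $\alpha \geq d^{\,8}$. Several copies of a smaller system handle the other radii. Fix $\alpha$, $t$, and integers $n \geq n_0$ and $k \geq 1$ such that
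\begin{equation} \label{eq:parameters}
    nk \leq d, \qquad e^{2\alpha} \geq M^3, \qquad 1 \leq e^{2t} \leq n,
\end{equation}
and take $Y$, $J$, $W_{y,j}$, $\mathcal F$, and $M$ from Lemma~\ref{lem:system}.

\subsection{The Polytopes} \label{s:polytopes}

For $\by \in Y^k$ and $\bj \in J^k$, define a positive function on $Y^k$ by
\[
    X_{\by,\bj}(\by') ~:=~ e^{-2\alpha} + \frac1k \sum_{b=1}^k W_{y_b,j_b}(y'_b).
\]
By Lemma~\ref{lem:system}(i), these functions span a space of dimension at most $nk \leq d$. Hence there are vectors $u_{\by'}$ and $v_{\by,\bj}$ in $\RE^d \times \{0\} \subset \RE^{d+1}$ with $\inner{u_{\by'}}{v_{\by,\bj}}=X_{\by,\bj}(\by')$.

Let $e_1,\dots,e_{d+1}$ be the standard basis, and put $e_0 := 0$. For $\eta>0$, let $\mathcal A$ be the cone generated by all vectors $u_{\by'}+\eta e_l$, and let $\mathcal B$ be the cone generated by all vectors $v_{\by,\bj}+\eta e_{l'}$, where $0 \leq l,l' \leq d+1$. Choose $\eta$ small enough that, for all indices,
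\begin{equation} \label{eq:perturb}
    \tfrac12 X_{\by,\bj}(\by')
        ~\leq~ \inner{u_{\by'}+\eta e_l}{v_{\by,\bj}+\eta e_{l'}}
        ~\leq~ 2X_{\by,\bj}(\by').
\end{equation}
Both cones are full-dimensional, and any two nonzero vectors, one from each cone, have positive inner product. The last coordinate is nonnegative on $\mathcal A$ and vanishes at each $u_{\by}$, so $u_{\by} \in \bd \mathcal A$.

Pick interior points of $\mathcal A$ and $\mathcal B$ with inner product $1$. Change linear coordinates separately on the two sides so that both points become $(1,O)$ and the inner product becomes the form $[\cdot,\cdot]$. Then $\mathcal A=\cone G$ and $\mathcal B=\cone{\polar K}$ for polytopes $G$ and $K$ having $O$ in their interiors. Positivity of the form gives $G \subset \interior(K)$, so the pair is nested. Each $u_{\by}$ is a lift of a point $x_{\by} \in \bd G$.

\subsection{Estimating the Two Covering Numbers} \label{s:estimates}

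\begin{lemma} \label{lem:few}
$\Ncov{\polar G}(\polar K,\alpha) \CLEQ n^{-nk/2}\, |Y|^k$.
\end{lemma}

\begin{proof}
We first show that every convex combination $W=\sum_{y,j} p_{y,j} W_{y,j}$ has a \emph{class} $F \in \mathcal F \cup \{\emptyset\}$ such that
\begin{equation} \label{eq:class}
    0 \leq W \leq 10 \ \text{ on } F
    \qquad\text{and}\qquad
    M^{-2} \leq W \leq M \ \text{ on } Y \setminus F.
\end{equation}
Let $p_y := \sum_j p_{y,j}$. If $p_y<1-1/M$ for all $y$, then Lemma~\ref{lem:system}(ii) gives $W(y) \geq (1-p_y)/M \geq M^{-2}$ for all $y$, and we take $F=\emptyset$. Otherwise, fix $y$ with $p_y \geq 1-1/M$. Apply Lemma~\ref{lem:system}(iv) to $\sum_j (p_{y,j}/p_y) W_{y,j}$, and let $F \ni y$ be the resulting leaf. The remaining terms of $W$ add at most $(1-p_y)M \leq 1$, so $W \leq 10$ on $F$. Outside $F$ we have $W \geq p_y/M \geq M^{-2}$. This proves Eq.~\eqref{eq:class}.

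Since $e^{2\alpha} \geq M^3$, any $W$ and $W'$ with the same class satisfy
\begin{equation} \label{eq:ratio}
    e^{-2\alpha}+W' ~\leq~ 11 e^{2\alpha} \bigl( e^{-2\alpha}+W \bigr) \quad\text{on } Y.
\end{equation}

Every point of $\polar K$ has a lift $v$ that is a convex combination of the generators of $\mathcal B$. The corresponding combination of the functions $X_{\by,\bj}$ has the form
\[
    X_v(\by') ~=~ \frac1k \sum_{b=1}^k \bigl( e^{-2\alpha}+W_b(y'_b) \bigr),
\]
where each $W_b$ is a convex combination as above. Group these lifts according to the classes of $W_1,\dots,W_k$. If $v$ and $v'$ are in the same group, then $X_{v'} \leq 11e^{2\alpha}X_v$ by Eq.~\eqref{eq:ratio}. By Eq.~\eqref{eq:perturb}, $[u,v'] \leq 44e^{2\alpha}[u,v]$ for every generator $u$ of $\cone G$, and hence for all $u \in \cone G$. Each group is therefore a $44e^{2\alpha}$-cluster for $\polar G$. By Lemma~\ref{lem:cluster}(ii), it can be covered by $c^d$ balls of radius $\alpha$. The number of groups is at most $(|\mathcal F|+1)^k \leq (2C^n n^{-n/2}|Y|)^k$, and $nk \leq d$.
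\end{proof}

\begin{lemma} \label{lem:many}
$\Nbd{K}(G,\alpha+t) \CGEQ e^{-tnk}\, |Y|^k$.
\end{lemma}

\begin{proof}
For $\by,\by' \in Y^k$, put
\[
    D(\by,\by') ~:=~ \frac1k \sum_{b=1}^k \max_{j \in J} W_{y_b,j}(y'_b).
\]
Choose $\bj$ to attain these maxima, and test Eq.~\eqref{eq:rho} with $v_{\by,\bj}$. Since $X_{\by,\bj}(\by)=e^{-2\alpha}$, we get $\rho_K(u_{\by'},u_{\by}) \geq e^{2\alpha}D(\by,\by')$. If $x_{\by}$ and $x_{\by'}$ lie in one ball of radius $\alpha+t$, their distance is at most $2(\alpha+t)$, and Eq.~\eqref{eq:hilbert} yields
\[
    e^{4\alpha}\, D(\by,\by')\, D(\by',\by) ~\leq~ e^{4(\alpha+t)}.
\]
So at least one of $D(\by,\by')$ and $D(\by',\by)$ is at most $e^{2t}$.

Fix a ball of radius $\alpha+t$, and suppose that the set $Z$ of all $\by$ with $x_{\by}$ in this ball is nonempty. At least half of the ordered pairs in $Z^2$ have $D \leq e^{2t}$. Hence some $\by \in Z$ has $D(\by,\by') \leq e^{2t}$ for at least $|Z|/2$ choices of $\by'$. Apply Lemma~\ref{lem:system}(v) to each of the $k$ coordinates, with $\theta := e^{-2t}$. This gives
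\[
    \frac{|Z|}{2}\, e^{-nk}
        ~\leq~ \sum_{\by' \in Y^k} e^{-\theta nk D(\by,\by')}
        ~\leq~ C^{nk} e^{tnk}.
\]
Thus $|Z| \CLEQ e^{tnk}$. A covering of $\bd G$ must cover $x_{\by}$ for all $|Y|^k$ indices $\by$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu := \min\{d,\alpha^{1/8}\}$. If $\mu e^{-2t} \leq 4n_0$, take $K$ to be a cube centered at $O$ and $G$ to be a sufficiently small multiple of $K$. Both covering numbers then equal $1$, and the claim holds once $c$ is large enough.

Otherwise, put $k := \lceil d/\mu \rceil$ and $n := \lfloor d/k \rfloor$. Then $\mu/4 \leq n \leq \mu$ and $d-k \leq nk \leq d$. In particular, $n \geq ne^{-2t} \geq n_0$ and $2\alpha \geq 2n^8 \geq 3n^7$, so Eq.~\eqref{eq:parameters} holds. By Lemmas~\ref{lem:few} and~\ref{lem:many},
\[
    \frac{\Nbd{K}(G,\alpha+t)}{\Ncov{\polar G}(\polar K,\alpha)}
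        ~\CGEQ~ \bigl( ne^{-2t} \bigr)^{nk/2}
        ~\geq~ n^{-k/2} \bigl( ne^{-2t} \bigr)^{d/2}
        ~\CGEQ~ \bigl( 1+\mu e^{-2t} \bigr)^{d/2}.
\]
The last step uses $n^k \leq e^{nk} \leq e^d$ and $1+\mu e^{-2t} \leq 8ne^{-2t}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Because $S^H \leq N^H$, Theorem~\ref{thm:lower} remains true with $N^H$ on both sides, or with $S^H$ on both sides. For $\alpha \geq d^{\,8}$ it matches Theorem~\ref{thm:upper}, which proves~(i). For~(ii), take $t=0$. If $I$ is bounded, use Theorem~\ref{thm:upper} with $\kappa \leq e^{\sup I}$. Conversely, for $\alpha \in I$ and $d \geq \alpha^{1/8}$, Theorem~\ref{thm:lower} forces $c_I \geq \alpha^{1/16}/c$. Hence $I$ is bounded.
\end{proof}

\section{Concluding Remarks} \label{s:conclusion}

Over all radii, the worst-case effect of polarity on volumetric and boundary coverings in Hilbert geometry is now known up to a factor $c^d$, for every additive change $t \geq 0$ in the radius. Unlike the translative case, the effect at equal radii is superexponential. It disappears altogether after a logarithmic change in the radius. For example, when $\alpha \geq \ln(d+2)$, Theorem~\ref{thm:upper} gives the dimension-free inequality $\Ncov{K}(G,2\alpha) \leq \Ncov{\polar G}(\polar K,\alpha)$.

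We have not determined the optimal factor as a function of a prescribed radius. For $t=0$ and $1 \leq \alpha \leq d^{\,8}$, it lies between $c^{-d}\alpha^{d/16}$ and $c^d\min\{e^{\alpha},\sqrt d\,\}^d$. These bounds agree for bounded $\alpha$. They also show that the factor is $d^{\Theta(d)}$ when $\alpha$ is at least a fixed positive power of $d$. We made no attempt to optimize the exponent $1/8$.

It also remains open whether a factor $c^d$ suffices for all $\alpha$ when the radius may be multiplied by an absolute constant. Theorem~\ref{thm:upper} shows that it does for bounded $\alpha$, and for $\alpha$ at least a constant multiple of $\ln d$.

\appendix

\section{Proof of the Macbeath Net Bound} \label{app:net}

We count disjoint Macbeath regions by the volume of an associated subset of $\RE^k \times \RE^k$. That volume is estimated through the map that adds a normal vector to its base point. This device goes back to Minty~\cite{Min62}, and it was used for polytope approximation by Nasz\'odi, Nazarov, and Ryabogin~\cite{NNR20}.

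\begin{proof}[Proof of Lemma~\ref{lem:net}]
The statement is invariant under linear maps. By Lemma~\ref{lem:classical}(iii), we may assume that $P$ and $\polar P$ are each covered by $c^k$ unit balls. Then $\lambda_k(2P+\polar P) \leq C^k\omega_k$. Put $P_\eps := (1+\eps)P$, and for $a \in P$ define
\[
    A(a) := (P_\eps-a) \cap (a-P_\eps),
    \qquad
    R(a) := \polar{(P_\eps-a)}.
\]

Let $Z \subset P$ be any finite set for which the bodies $z+\frac14 A(z)$, $z \in Z$, are pairwise disjoint, and consider the disjoint union
\[
    \Sigma ~:=~ \bigcup_{z \in Z} \bigl( z+\tfrac14 A(z) \bigr) \times R(z).
\]
We have $\polar{A(z)}=\conv(R(z) \cup -R(z)) \subseteq R(z)-R(z)$. Parts~(i) and~(ii) of Lemma~\ref{lem:classical} therefore give
\begin{equation} \label{eq:sigma-lower}
    \lambda_{2k}(\Sigma) ~\geq~ |Z|\, c^{-k}\omega_k^2.
\end{equation}

Let $(x,p) \in \Sigma$ belong to the piece indexed by $z$. Then $x \in P_\eps \subseteq 2P$. Since $\eps P \subseteq P_\eps-z$, we also have $\eps p \in \polar P$. For every $x' \in P_\eps$,
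\[
    \inner{p}{x'-x} ~=~ \inner{p}{x'-z}+\inner{p}{z-x} ~\leq~ 1+\tfrac14 ~\leq~ 2.
\]
Hence any two points $(x,p)$ and $(x',p')$ of $\Sigma$ satisfy $\inner{p-p'}{x'-x} \leq 4$. If in addition $x+\eps p=x'+\eps p'$, then $\eps\|p-p'\|^2 \leq 4$. The shear $(x,p) \mapsto (x+\eps p,p)$ preserves volume. In the image of $\Sigma$, the first coordinate lies in $2P+\polar P$, and each fiber over it lies in a ball of radius $2/\sqrt\eps$. So
\[
    \lambda_{2k}(\Sigma) ~\leq~ C^k \bigl( 2/\sqrt\eps \bigr)^k \omega_k^2.
\]
Together with Eq.~\eqref{eq:sigma-lower}, this shows that $|Z| \leq (c/\eps)^{k/2}$.

Now choose $Z$ to be maximal. For any $a \in P$, the body $a+\frac14 A(a)$ meets some $z+\frac14 A(z)$, say at $x$. Let $f$ be affine and nonnegative on $P_\eps$. The points $a \pm 4(x-a)$ lie in $P_\eps$, so $|f(x)-f(a)| \leq \frac14 f(a)$. In the same way, $|f(x)-f(z)| \leq \frac14 f(z)$. It follows that $\frac35 f(z) \leq f(a) \leq \frac53 f(z)$.
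\end{proof}

\end{document}
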